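# On the number of chaotic attractors of Unstable Dissipative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the piecewise linear jerk equation $\dddot x+\gamma\ddot x+\beta\dot x+\alpha x=\sigma(x)$, where $\sigma$ is a step function. For a Type I system with any staircase of $m\ge2$ levels and any sufficiently small $\alpha-\beta\gamma>0$, we prove that there are exactly $m$ chaotic attractors. Almost every trajectory either tends to infinity or has the statistics of one of them. We also prove that a dissipative jerk operator, in particular one of Type II, admits a step law with chaotic multistability if and only if $\beta>0$.

## I. Introduction

A multistable system has several possible long-term regimes, and the initial state selects one of them. Piecewise linear (PWL) systems are a convenient setting for designing this behavior, because new regimes can be added by adding switching planes. A complete design should also establish that the regimes are chaotic and that no others are present.

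A. Anzo-Hernández, H. E. Gilardi-Velázquez and E. Campos-Cantón [1] gave two designs based on the Unstable Dissipative Systems (UDS) of [2]. For Type I they tune the linear operator until each switching domain holds its own attractor. For Type II they keep the operator and change the switching law. Their evidence for the existence, number and chaoticity of the attractors is numerical, as in the related studies [3,4]. Analytical work on similar systems, by R. J. Escalante-González and E. Campos-Cantón [5] and by B. Zhu *et al.* [6], establishes homoclinic and heteroclinic orbits. Such orbits do not determine the fate of typical trajectories. V. N. Belykh *et al.* [7,8] proved the existence of Lorenz-type and double-scroll attractors, in piecewise-smooth systems built to have explicit return maps.

The mechanism used here is grazing. A. B. Nordmark [9,10] found that it produces a square-root return map, and studied a one-dimensional limit of that map. The closest rigorous results we know are those of D. Li *et al.* [11] and P. Miao *et al.* [12], who obtained a Sinai–Ruelle–Bowen measure and a chaotic attractor for the truncated normal form. H. Lu [13] counted periodic orbits near a neutral grazing orbit.

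In this paper we work with the full flow and prove two results.

* For the Type I family of [1], with an arbitrary staircase, we determine the fate of almost every point of $\mathbf R^3$ for a whole interval of parameters. There is exactly one chaotic attractor per domain, and there is no other attractor (Theorem 4.1).
* For a fixed dissipative operator, we give a necessary and sufficient condition for some step law in $x$ to produce chaotic multistability (Theorem 5.1).

To our knowledge, no rigorous count of chaotic attractors was previously available for these systems.

Section II contains the definitions. Section III proves a local criterion for a chaotic attractor. Sections IV and V treat Types I and II, and Section VI discusses the scope of the results.

## II. Multistable switching systems

Let $\chi=(x_1,x_2,x_3)=(x,\dot x,\ddot x)$, and consider

$$\dddot x+\gamma\ddot x+\beta\dot x+\alpha x=\sigma(x),\qquad \gamma>0,\quad \alpha\neq0. \tag{1}$$

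The thresholds $\delta_1<\dots<\delta_{m-1}$ divide $\mathbf R^3$ into domains $S_1,\dots,S_m$, and $\sigma$ is constant on each. The system is a UDS if $H(s)=s^3+\gamma s^2+\beta s+\alpha$ has a real root and a complex pair on opposite sides of the imaginary axis. It is of *Type I* if the real root is negative and of *Type II* if it is positive.

A solution is a $C^2$ function with locally Lipschitz $\ddot x$ that satisfies (1) almost everywhere. Let $\mathcal N=\{(\delta_j,0,0)\}_j$. At any other point of a switching plane, $x-\delta_j$ has a simple or double zero whose sign pattern is determined by the point. Hence solutions are unique, and depend continuously on the data, as long as they avoid $\mathcal N$. We write $\phi_t$ for the flow. A solution on $[0,\infty)$ is *regular* if $\dot x\ne0$ at every contact with a switching plane.

**Lemma 2.1.** *Almost every initial condition gives a regular solution. Along such solutions $\phi_t$ multiplies volume by $e^{-\gamma t}$.*

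*Proof.* The divergence is $-\gamma$. A transversal crossing has Jacobian one, because $\dot x$ is continuous.

A solution can fail to be regular in two ways. It may reach a line $x=\delta_j$, $\dot x=0$ after finitely many transversal crossings. These initial conditions lie in countably many surfaces. Otherwise its crossings accumulate at a finite time, at which it reaches $\mathcal N$. If that time lies in $(kt_0,(k+1)t_0]\subset[0,T]$, the injective map $\phi_{kt_0}$ sends the initial condition to within $Ct_0$ of $\mathcal N$. Summing over $k$ bounds the volume of these initial conditions by $C_Tt_0^2$, and $t_0$ is arbitrary. ∎

**Definition 2.2.** Let $\mu$ be an ergodic invariant probability measure of positive entropy, with compact support $\mathcal A$ disjoint from $\mathcal N$. The *basin* $\Omega(\mathcal A)$ consists of the initial conditions of bounded regular solutions such that

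1. the $\omega$-limit set is $\mathcal A$;
2. the time average of every continuous function converges to its $\mu$-integral;
3. the Lyapunov exponent $\liminf_{t\to\infty}t^{-1}\log\|D\phi_t\|$ is positive.

We call $\mathcal A$ a *chaotic attractor* if $\Omega(\mathcal A)$ contains almost every point of a neighborhood of $\mathcal A$.

By ergodicity, such an attractor contains a dense orbit, as required in [1]. Attraction is required almost everywhere, in the spirit of Milnor [14], whereas [1] requires it everywhere in a neighborhood.

Throughout, $c$ and $C$ denote positive constants independent of the small parameter in use.

## III. Chaotic attractors based on a grazing orbit

### A. The return map

We begin with the standard discontinuity map [9,15].

**Lemma 3.1.** *Let $\sigma$ be constant near $\delta$. Let $\Pi$ be the plane $\dot x=0$ near a point with $x=\delta$ and $x_3<0$, and put $h=x-\delta$. Increase $\sigma$ by $J>0$ for $x>\delta$. A passage of the new flow near this point has the same outcome as a passage of the old flow interrupted on $\Pi$ by a map $D$. For $h\le0$, $D$ is the identity. For $h=v^2$ with $v>0$, it is a local diffeomorphism*

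$$D(h,x_3)=\bigl(h,\;x_3+2J\sqrt{2/|x_3|}\,v\bigr)+O(v^2),$$

*smooth in $v$, $x_3$ and the parameters up to $v=0$.*

*Proof.* Follow the old affine field backward from $\Pi$ to $x=\delta$, then the new field forward to $x=\delta$, and then the old field backward to $\Pi$. Write the total signed time as $vt$. On all three legs,

$$(x-\delta)/v^2=1-|x_3|t^2/2+O(v),\qquad \dot x/v=-|x_3|t+O(v),$$

where $x_3$ is the initial value and the remainders are smooth. By the implicit function theorem the legs end at smooth values of $t$. Up to $O(v)$, these are $-\sqrt{2/|x_3|}$, $\sqrt{2/|x_3|}$ and $0$. The only first-order change is in $x_3$, and it equals $J$ times the duration of the second leg. For $v>0$ all three passages are transversal. ∎

Suppose that a periodic orbit has $\ell\in\{1,2\}$ such contacts per period. A contact at a minimum of $x$ is reduced to this form by reflection. Place a section shortly before each contact, and identify it with a copy of $\Pi$ by the old flow. We call these copies *sheets*. In our applications the return map has the form

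$$T(z,i)=(P(D_iz),\,i+1),\qquad i\in\mathbf Z/\ell,$$

where $P$ is the passage map of the old flow. We assume that there are coordinates $z=(h,u)$, with $r=h-u$, and a parameter $\varepsilon$ such that:

* **(H1)** $P$ is $C^2$ in $(z,\varepsilon)$ and preserves the line $u=0$. In the coordinates $(r,u)$,
$$P(r,u)=(r+\varepsilon,\nu u)+O(r^2+u^2+\varepsilon^2),\qquad 0<|\nu|<1.$$
* **(H2)** $D_iz=z$ for $h\le0$. For $h>0$, $D_i$ is a local diffeomorphism $z\mapsto z+v\,k_i(v,u,\varepsilon)$, where $v=\sqrt h$ and $k_i$ is $C^2$. In the coordinates $(h,u)$, $k_i(0)=(0,\kappa_i)$ with $\kappa_i>0$.
* **(H3)** At $z=0$, $\varepsilon=0$, the Hessian of $r\circ P$ in $z$ has norm at most $\theta$.

The constant $\theta>0$ is chosen below and depends only on $\nu$ and the $\kappa_i$. For small $\varepsilon>0$ put

$$\eta=\sqrt\varepsilon,\qquad \bar\nu=\frac{1+|\nu|}2,\qquad L=\sup_{j\ge1}\frac{4j\bar\nu^{\,j-1}}{1-\bar\nu},\qquad R=\{0<h<4L\varepsilon,\ |u|<L\varepsilon\}.$$

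We will use the inequalities

$$\varepsilon/2\le r(Pz)-r(z)\le2\varepsilon,\qquad |u(Pz)|\le\bar\nu|u(z)|. \tag{2}$$

**Lemma 3.2.** *There is $C_0$, depending only on $\nu$ and the $\kappa_i$, with the following property. Suppose (2) holds in a sufficiently small box $|r|,|u|\le\varrho$. Let $z$ satisfy $h>0$ and $C_0(v+|u|+\varepsilon)\le\varrho$. Put $(h_j,u_j)=P^jD_iz$ and $U=\max(|u|,L\varepsilon)$. Then there is a first $n\ge1$ with $h_n>0$, and*

$$|u_n|\le\bar\nu U,\qquad h_n\le3U,\qquad n\le C_0(v+U)/\varepsilon .$$

*Moreover, if $1\le j\le n$ and $h_j\ge0$, then $v\le C_0(U+j\varepsilon)$.*

*Proof.* By (H2), $\kappa_iv/2\le u_0-u\le2\kappa_iv$ and $|h_0|\le(1-\bar\nu)(u_0-u)/4$. Before the return, $r_j=h_j-u_j$ increases and is at most $|h_0|+|u_0|$. The orbit therefore stays in the box, and

$$j\varepsilon/2-\bar\nu^j|u_0|\le h_j-h_0+u_0\le2j\varepsilon+\bar\nu^j|u_0|.$$

The left inequality gives the existence of $n$ and its bound.

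If $u_0>|u|$, the right inequality gives $h_j\le2j\varepsilon-(1-\bar\nu)u_0/2$ for $j\ge1$. Otherwise $|u_0|\le|u|$. In both cases $h_j\ge0$ implies

$$|u_0|\le\max\bigl(|u|,\,4j\varepsilon/(1-\bar\nu)\bigr).$$

This proves the last assertion. Taking $j=n$ gives $|u_{n-1}|\le U$, hence $|u_n|\le\bar\nu U$ and $h_n\le h_{n-1}+2\varepsilon+2U$. Finally, $2\varepsilon\le U/2$, while $h_{n-1}\le0$ if $n>1$ and $h_0\le U/2$ if $n=1$. ∎

For $z\in R$ the bound on $n$ is at most $n_*=C_1/\eta$. Choose $M$ so large that, if (2) holds in the box $|r|,|u|\le M\eta$, then Lemma 3.2 applies to $R$ and the box contains the first $n_*$ iterates of the convex hull of $D_i\bar R$. Both $C_1$ and $M$ depend only on $\nu$ and the $\kappa_i$.

In this box Taylor's formula gives $r\circ P-r=\varepsilon(1+O(\theta M^2)+o(1))$. Together with (H1), this proves (2) for small $\theta$. In the coordinates $(r,u)$ the rows of $DP$ are

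$$(1,0)+O(\theta M\eta)+o(\eta)\qquad\text{and}\qquad(0,\nu)+O(\eta).$$

A product of $j\le n_*$ such matrices thus has row-sum norm at most 2 and equals $\operatorname{diag}(1,\nu^j)+O(\theta MC_1)+o(1)$. The implied constants in the terms containing $\theta$ are absolute. We fix $\theta$ so small that, in the coordinates $(h,u)$ and for $1\le j\le n_*$,

$$\partial_u(h\circ P^j)\le-(1-|\nu|)/2,\qquad\|DP^j\|\le C,\qquad\|D^2P^j\|\le C/\eta. \tag{3}$$

The last bound follows from the chain rule.

By Lemma 3.2, the first return of $T$ to $h>0$ defines a map $F$ of $R\times\mathbf Z/\ell$ into itself. The *symbol* of a point is the pair $(i,n)$ formed by its sheet and its return time. Its *itinerary* is the sequence of symbols along its $F$-orbit. The alphabet is finite, and we denote the shift by $\tau$.

Take two points of $\bar R$ on one sheet and apply $P^nD_i$ to both. Let $\Delta$ denote differences and primes denote images. By (H2) and (3),

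$$|\Delta h_0|+|\Delta u_0-\kappa_i\Delta v-\Delta u|\le C\eta(|\Delta v|+|\Delta u|),\qquad |\Delta u_0|\le C(|\Delta h'|+|\Delta h_0|).$$

Hence $|\Delta v|\le C(|\Delta h'|+|\Delta u|)$, and therefore

$$|\Delta h|\le C_2\eta(|\Delta h'|+|\Delta u|),\qquad|\Delta u'|\le C_2(|\Delta h'|+\eta|\Delta u|). \tag{4}$$

With $K=C_2+1$, the cone $|\Delta u|\le K|\Delta h|$ is invariant, and in it

$$|\Delta h'|\ge(c/\eta)|\Delta h|. \tag{5}$$

### B. Densities on curves

We follow densities on expanding curves. This combines the standard pairs of Chernov and Dolgopyat [16] with the variation estimate of Lasota and Yorke [17]. The comparison of nearby curves is in the spirit of Demers and Liverani [18].

A *curve* is a graph $u=g(h)$ in one sheet of $R$, over an open interval $I$, with $|g'|\le K$ and $|g''|\le1/\varepsilon$. A *density* on it is a function $\psi\ge0$ of bounded variation on $\mathbf R$ that vanishes off $I$. Thus $\sup\psi\le\operatorname{Var}\psi$ and $\int\psi\le C\varepsilon\operatorname{Var}\psi$.

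For $1\le j\le n_*$, let $f_j(h)$ be the $h$-coordinate of $P^jD_i(h,g(h))$. As a function of $v$, the point $D_i(v^2,g(v^2))$ has derivative $(0,\kappa_i)+O(\eta)$ and bounded second derivative. By (3), its image under $P^j$ has second derivative $O(1/\eta)$, and $-C\le df_j/dv\le-c$. Thus $w_j=1/|df_j/dh|$ satisfies

$$cv\le w_j\le Cv,\qquad|dw_j/dv|\le C. \tag{6}$$

The sets $I_n=\{f_1,\dots,f_{n-1}\le0<f_n\}$ are intervals, ordered from left to right. Up to an endpoint, $F$ maps the part of the curve over $I_n$ onto a curve: the slope is bounded by the cone condition, and the second derivative is $O(1/\eta)$. The image carries the density $\psi_n=(\psi w_n1_{I_n})\circ f_n^{-1}$.

Call $n$ *good* if $n>\eta^{-1/2}$ and $I_n$ is nonempty with closure in $I$. At most $\eta^{-1/2}+2$ nonempty intervals are not good.

**Lemma 3.3.** *For good $n$, the image curve extends over $(0,\varepsilon/4)$ and satisfies $|u|\le e^{-c/\sqrt\eta}$. Moreover,*

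$$\sum_n\operatorname{Var}\psi_n\le C\sqrt\eta\operatorname{Var}\psi+8\varepsilon^{-1}\!\int\psi, \tag{7}$$

$${\sum_n}'\psi_n(h)\ge c\varepsilon^{-1}\!\int\psi-C\sqrt\eta\operatorname{Var}\psi\qquad(0<h<\varepsilon/4), \tag{8}$$

*where $\sum'$ runs over the good $n$ whose image lies on sheet 0.*

*Proof.* By Lemma 3.2, $v\le Cn\varepsilon$ on every $I_n$. If $n$ is good, then also $v\ge cn\varepsilon$ on $I_n$. At a point of such an interval, every $j\le n$ with $f_j\ge0$ therefore satisfies $j\ge cn$, so $|u_j|\le e^{-c/\sqrt\eta}$.

At the left endpoint of a good $I_n$, some $f_j$ with $j<n$ vanishes. By (2), $f_{j+1}\ge\varepsilon/2-2|u_j|\ge\varepsilon/4$ there. Hence $j=n-1$, and in particular $I_{n-1}$ is nonempty. At the right endpoint $f_n=0$. This proves the first assertion.

Let $V_n$ be the variation of $\psi w_n$ within $I_n$. By (6), $\sum V_n\le C\eta\operatorname{Var}\psi$. Also

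$$\operatorname{Var}\psi_n\le V_n+2\sup_{I_n}\psi w_n.$$

The supremum is at most $V_n+4\varepsilon^{-1}\int_{I_n}\psi$ for good $n$, and at most $C\eta\operatorname{Var}\psi$ for the other $n$. Summing gives (7).

For good $n$, (6) gives $\psi_n\ge cn\varepsilon\inf_{I_n}\psi$ on $(0,\varepsilon/4)$, and $|I_n\cup I_{n+1}|\le Cn\varepsilon^2$. Therefore

$$\psi_n(h)\ge c\varepsilon^{-1}\!\int_{I_n\cup I_{n+1}}\!\psi-C\eta\operatorname*{osc}_{I_n\cup I_{n+1}}\psi .$$

Sum over the good $n$ of one parity, chosen so that the images lie on sheet 0. The intervals $I_n\cup I_{n+1}$ are disjoint. They miss only nonempty intervals that are not good, and the successors of these. Each missed interval has length at most $C\eta\varepsilon$, and there are at most $C\eta^{-1/2}$ of them. This gives (8). ∎

Let $\mathbb P_{g,\psi}$ be the distribution of the itinerary under the measure $\psi\,dh$ on the curve $g$.

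**Lemma 3.4.** *Let $g,\tilde g$ be curves on one sheet over the same interval, with $|g-\tilde g|\le d\le1$. Then, for every Borel set $E$ of sequences,*

$$|\mathbb P_{g,\psi}(E)-\mathbb P_{\tilde g,\psi}(E)|\le C\eta^{-1}\sqrt d\,\operatorname{Var}\psi.$$

*Proof.* We have $|f_j-\tilde f_j|\le Cd$. Where the two return times differ, some $|f_j|$ is at most $Cd$. By (6), this happens on a set of length at most $Cd/\eta$.

Convolve $\psi_n-\tilde\psi_n$ with $t^{-1}1_{[0,t]}$. By (7), this changes these functions by at most $Ct\operatorname{Var}\psi$ in total $L^1$ norm. Two translates of the kernel at distance $Cd$ differ by at most $Cd/t$ in $L^1$. So the convolved functions have total norm at most $C(d/t+d/\eta)\operatorname{Var}\psi$. Taking $t=\sqrt d$ gives

$$\sum_n\|\psi_n-\tilde\psi_n\|_1\le C_3\eta^{-1}\sqrt d\,\operatorname{Var}\psi. \tag{9}$$

Next apply (4) with $\Delta h'=0$ and $|\Delta u|\le d+K|\Delta h|$. It shows that corresponding image curves are within $C\eta d$ of each other over their common interval.

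We now prove the lemma with constant $2C_3$, by induction on the number of symbols that determine $E$. The case of no symbols is trivial. For the inductive step, apply $F$ and give corresponding image curves the common density $\min(\psi_n,\tilde\psi_n)$. The discarded mass is bounded by (9). By (7), the variations of the common densities sum to at most $C\operatorname{Var}\psi$. The total error is thus at most

$$\bigl(C_3+2C_3\,C\sqrt\eta\bigr)\eta^{-1}\sqrt d\,\operatorname{Var}\psi,$$

which closes the induction for small $\eta$. Borel sets follow by approximation. ∎

### C. The attractor

**Proposition 3.5.** *Under (H1)–(H3), for every small $\varepsilon>0$ the flow has a chaotic attractor within $C\sqrt\varepsilon$ of the periodic orbit. Its basin contains almost every point of $R$ on each sheet. Its entropy and the Lyapunov exponents of these points are at least $c\sqrt\varepsilon\,|\log\varepsilon|$.*

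*Proof.* *Step 1: a common lower bound.* Let $\mathcal G$ be a finite family of curves with densities. Write $|\mathcal G|$ for its mass, $Z(\mathcal G)$ for the sum of the variations, and $\mathbb P_{\mathcal G}$ for its itinerary distribution. By (7),

$$Z(F^k\mathcal G)\le2^{-k}Z(\mathcal G)+16|\mathcal G|/\varepsilon. \tag{10}$$

Let $\mathcal G_0$ be the uniform probability on the segment $0<h<\varepsilon/4$, $u=0$ of sheet 0, and put $\mathbb Q=\mathbb P_{\mathcal G_0}$.

Apply $F$ to $F^{k-1}\mathcal G$, keep the good images on sheet 0, and move them to $u=0$. By Lemma 3.4 the cost of this move is at most $C\eta^{-1}e^{-c/\sqrt\eta}Z(F^{k-1}\mathcal G)$. By (8), therefore,

$$\mathbb P_{\mathcal G}(\tau^{-k}E)\ge c\,\mathbb Q(E)|\mathcal G|-C\sqrt\eta\,\varepsilon Z(F^{k-1}\mathcal G).$$

Call $E$ *large* if $\mathbb Q(E)>1/3$. By (10), there is $c_0>0$ such that every large $E$ satisfies

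$$\mathbb P_{\mathcal G}(\tau^{-k}E)\ge c_0|\mathcal G|-2^{-k}Z(\mathcal G)\qquad(k\ge1). \tag{11}$$

*Step 2: a zero–one law.* Let $\bar{\mathbb P}$ be a weak limit point of the Cesàro averages of $\tau^j_*\mathbb Q$. It is shift invariant. Restricting $F^j\mathcal G_0$ to a cylinder $B$ restricts each density to an interval, which does not increase its variation. So (10) and (11) give

$$\bar{\mathbb P}(B\cap\tau^{-k}E)\ge c_0\bar{\mathbb P}(B)-C2^{-k}/\varepsilon$$

for large clopen $E$. Approximation in the measure $\mathbb Q+\bar{\mathbb P}$ extends this to all large Borel sets.

Suppose that $E$ is large and $\tau^{-1}E=E$. Letting $k\to\infty$ gives $\bar{\mathbb P}(B\cap E)\ge c_0\bar{\mathbb P}(B)$ for all cylinders, hence for all Borel sets $B$. Thus $\bar{\mathbb P}(E)=1$. Also, by (11), the points with itinerary in $E$ occupy a fraction at least $c_0$ of every horizontal segment in $R$. By the Lebesgue density theorem and Fubini's theorem, they have full measure.

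Every set is large or has a large complement. Hence $\bar{\mathbb P}$ is ergodic, and every invariant set of full $\bar{\mathbb P}$-measure contains the itinerary of almost every point. In particular, almost every itinerary is generic for $\bar{\mathbb P}$ and contains each word of $\bar{\mathbb P}$-measure zero only finitely often.

*Step 3: return to the flow.* For two orbit segments with the same symbols, put $e_j=\max(|\Delta h|,\sqrt\eta\,|\Delta u|)$ at the $j$th iterate of $F$. By (4), $e_j\le\frac12\max(e_{j-1},e_{j+1})$. So a word of length $2k+1$ determines the middle point to within $C2^{-k}$.

This defines a continuous coding map $\pi$ into $\bar R\times\mathbf Z/\ell$, on the two-sided sequences all of whose words occur in itineraries. Extend $\bar{\mathbb P}$ to these sequences. For a fixed symbol, the trajectory up to the next return depends continuously on its starting point in $\bar R$. The suspension of $\bar{\mathbb P}$ therefore projects to an ergodic measure $\mu$ of the flow. By Step 2, almost every point of $R$ has time averages given by $\mu$ and $\omega$-limit set $\mathcal A=\operatorname{supp}\mu$. These orbits stay in the box of size $M\eta$, which locates $\mathcal A$.

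The image of $\pi$ lies in $\{0\le h\le3L\varepsilon,\ |u|\le\bar\nu L\varepsilon\}$. A nearby point either lies in $R$, or has $h\le0$ and then enters $R$ by (2). The maps involved are local diffeomorphisms off $h=0$, so null sets have null preimages. The same conclusions thus hold almost everywhere near $\mathcal A$.

Each return takes time at most $C/\eta$, so (5) gives the bound on the Lyapunov exponent.

It remains to bound the entropy. By (5) and (10), a cylinder of length $k$ has $\bar{\mathbb P}$-measure at most $C(C\eta)^k$. Hence $\bar{\mathbb P}$ has entropy at least $\log(c/\eta)$. The measure $\pi_*\bar{\mathbb P}$ is a limit of averages of $F^j\mathcal G_0$, whose $h$-marginals have density at most $C/\varepsilon$. It therefore gives no mass to $h=0$, and almost every sequence can be read off its trajectory. Abramov's formula now gives entropy at least $c\eta|\log\eta|$ for $\mu$. ∎

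## IV. Emergence of multistability for UDS Type I

Fix $\beta,\gamma>0$, an integer $m\ge2$, and numbers

$$p_1<\delta_1<p_2<\dots<\delta_{m-1}<p_m.$$

As in [1], set $\sigma=\alpha p_i$ on $S_i$, so that the equilibria $(p_i,0,0)$ do not depend on the operator. Our bifurcation parameter is

$$\lambda=\alpha-\beta\gamma .$$

For small $\lambda$ the roots of $H$ are $-b$ and $a\pm i\omega$, where $b\to\gamma$ and $\omega\to\sqrt\beta$ as $\lambda\to0$. Comparing coefficients gives $\lambda=2a(\omega^2+(b-a)^2)$. So the equilibria are stable for small $\lambda<0$, and the system is of Type I for small $\lambda>0$.

Let $d_i$ be the distance from $p_i$ to the nearest threshold. At $\lambda=0$, the solutions $x=p_i+\rho\cos(\sqrt\beta\,t)$ with $0\le\rho\le d_i$ fill a disc $\mathcal D_i\subset\mathbf R^3$, with rim $\Gamma_i$. These discs are pairwise disjoint.

**Theorem 4.1.** *There is $\lambda_0>0$ such that the following hold for every $0<\lambda<\lambda_0$.*

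1. *System (1) has exactly $m$ chaotic attractors $\mathcal A_1,\dots,\mathcal A_m$, and $\mathcal A_i$ lies within $C\sqrt\lambda$ of $\Gamma_i$. Their entropies, and the Lyapunov exponents almost everywhere in their basins, are at least $c\sqrt\lambda\,|\log\lambda|$.*
2. *Almost every initial condition in $\mathbf R^3$ either belongs to some $\Omega(\mathcal A_i)$ or has a trajectory tending to infinity.*
3. *The basins cover almost all of the ball $|\chi|\le c/\lambda$.*

*Proof.* *Step 1: one attractor for each disc.* Fix $i$ and write $p=p_i$, $d=d_i$. After a reflection we may assume that $p+d$ is a threshold. Put $\ell=2$ if $p-d$ is also a threshold, and $\ell=1$ otherwise. Let $P$ be the passage map of the linear equation of $S_i$ over one turn if $\ell=1$. If $\ell=2$, use half a turn followed by reflection through the equilibrium.

For a point of $\Pi$, split the solution of this linear equation as $x-p=x_{\rm osc}+x_{\rm st}$, its oscillatory and stable parts. Let $d+r$ be the value of $x_{\rm osc}$ at its local maximum nearest to time zero, and put $u=h-r$. At $\lambda=0$, to first order,

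$$u=x_{\rm st}(0)=\frac{x_3+\beta(x_1-p)}{\beta+\gamma^2}.$$

Thus $(h,u)$ are smooth coordinates with $\partial u/\partial x_3>0$. The line $u=0$ is the trace of the unstable plane. Since the staircase is increasing, Lemma 3.1 gives (H2).

Put $\varepsilon=d\,(e^{2\pi a/(\ell\omega)}-1)$, which is a smooth function of $\lambda$ with positive derivative at zero. Then, exactly,

$$r\circ P=r+\varepsilon(1+r/d).$$

Hence (H3) holds with zero Hessian. Condition (H1) holds with $\nu=e^{-2\pi\gamma/\sqrt\beta}$ if $\ell=1$, and with $\nu=-e^{-\pi\gamma/\sqrt\beta}$ if $\ell=2$. Proposition 3.5 gives $\mathcal A_i$.

*Step 2: a fixed neighborhood of the disc is attracted.* Here (2) holds in a box independent of $\lambda$. By (2), a point in a small fixed neighborhood of $z=0$ reaches $h>0$ with $h$ and $|u|$ small. Repeated use of Lemma 3.2 reduces $U$ to $L\varepsilon$, and the next return lies in $R$. By continuous dependence, every trajectory starting in a fixed neighborhood of $\Gamma_i$ therefore reaches $R$.

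A trajectory starting close enough to the rest of $\mathcal D_i$ follows the linear equation. Its stable part decays and, unless it lies on the stable line, its amplitude grows until it enters that neighborhood of $\Gamma_i$. So $\mathcal D_i$ has a neighborhood $\mathcal U_i$, independent of small $\lambda$, almost all of which lies in $\Omega(\mathcal A_i)$.

*Step 3: regular solutions cannot linger near $\mathcal N$.* Put $\xi=x-\delta_j$. In a ball of small radius $\varrho$ about $(\delta_j,0,0)$ we have $c\le\operatorname{sgn}(\xi)\dddot\xi\le C$ wherever $\xi\ne0$.

Consider one stay in this ball. A time interval without zeros of $\xi$ has length at most $2\varrho/c$. A zero with $\dot\xi\ddot\xi\ge0$ is the last zero of the stay.

Take two consecutive zeros $t_0<t_1$, with $\dot\xi\ddot\xi<0$ at both. Let $y_0,y_1$ be the values of $|\dot\xi|$ there, and put $s=t_1-t_0$. Both $\dot\xi$ and $\ddot\xi$ vanish somewhere in between, so $y_0\le Cs^2$. The trapezoid formula for $\int_{t_0}^{t_1}\dot\xi\,dt=0$ gives

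$$y_0-y_1=\frac1s\int_{t_0}^{t_1}(t-t_0)(t_1-t)\,|\dddot\xi|\,dt\ge\frac{cs^2}6 .$$

Thus the crossing speeds decrease geometrically, and $s\le C\sqrt{y_0}$. The whole stay lasts $O(\sqrt\varrho)$, which is less than 1 for small $\varrho$.

*Step 4: bounded solutions approach a disc.* Fix any ball in $\mathbf R^3$. We claim that, for small $\lambda$, every regular solution that stays in this ball enters some $\mathcal U_i$.

Put $f(x)=\alpha x-\sigma(x)$ and $\Phi(x)=\int_0^xf$, and use Barbashin's function [19]

$$V=\gamma\Phi(x)+f(x)\dot x+\tfrac12\beta\dot x^2+\tfrac12(\ddot x+\gamma\dot x)^2 .$$

Between crossings $\dot V=\lambda\dot x^2$. At a crossing of $\delta_j$, $V$ drops by $\alpha(p_{j+1}-p_j)|\dot x|$. Since $V$ is bounded on the ball, the crossing speeds during $[0,1/\lambda]$ have bounded sum. On some interval of length $\lambda^{-1/2}$ their sum is therefore $O(\sqrt\lambda)$.

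Suppose the claim fails along a sequence $\lambda\to0$. Translate these intervals to start at zero. The Arzelà–Ascoli theorem gives a $C^2_{\rm loc}$ limit on $[0,\infty)$ that avoids every $\mathcal U_i$ and has no transversal crossing. By Step 3, the limit lies outside $\mathcal N$ at arbitrarily large times. On each maximal interval outside $\mathcal N$ it stays in one closed domain, so

$$x=p_i+y\,e^{-\gamma t}+\rho\cos(\sqrt\beta\,t+\varphi).$$

If such an interval is unbounded, then $\rho\le d_i$ and the solution approaches $\mathcal D_i$, a contradiction. Otherwise some such interval has both ends in $\mathcal N$. At a point $(\delta,0,0)$ a direct calculation gives

$$|y|e^{-\gamma t}=\frac{\beta|\delta-p_i|}{\beta+\gamma^2},\qquad\rho=\frac{\gamma|\delta-p_i|}{\sqrt{\beta+\gamma^2}} .$$

The ratio of these two quantities is then the same at both ends. This is impossible, because the ratio strictly decreases. The claim follows.

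*Step 5: large amplitudes.* Let $\zeta=a+i\omega$. In eigencoordinates,

$$x=Y+\operatorname{Re}X,\qquad\dot Y=-bY+\frac{\sigma(x)}{H'(-b)},\qquad\dot X=\zeta X+\frac{2\sigma(x)}{H'(\zeta)} .$$

Since $\sigma$ is bounded, every solution enters a fixed forward-invariant slab $|Y|\le Y_0$. For large $|X|$ it rotates and meets the section $X=\rho>0$ once per turn.

Divide the equations for the switching times and the return time by $\rho$. They become smooth in $(1/\rho,Y,\lambda)$. At $1/\rho=0$ they reduce to $\cos\omega t=0$ and $\sin\omega t=0$. By the implicit function theorem and variation of constants, the return map is

$$\rho'=e^{2\pi a/\omega}\rho+G_1(1/\rho,Y,\lambda),\qquad Y'=e^{-2\pi b/\omega}Y+G_2(1/\rho,Y,\lambda).$$

Here $G_1,G_2$ are smooth, and at $1/\rho=0$ they do not depend on $Y$. At $\lambda=0$ we have $\operatorname{Re}(2/H'(\zeta))=-1/(\beta+\gamma^2)$. Integrating the square wave with values $\alpha p_m$ and $\alpha p_1$ gives

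$$G_1(0,Y,0)=-\frac{2\gamma\sqrt\beta\,(p_m-p_1)}{\beta+\gamma^2}<0 .$$

There are therefore constants $\rho_0,c_1,C_4$ such that

$$\rho'\le\rho-c\quad\text{if }\rho_0\le\rho\le c_1/\lambda,\qquad\qquad\rho'\ge\rho+1\quad\text{if }\rho\ge C_4/\lambda .$$

Also $d|X|/dt\le a|X|+C$. So a regular solution either eventually stays in a ball independent of $\lambda$, or tends to infinity, or has all its late returns in $c_1/\lambda\le\rho\le C_4/\lambda$.

In the last range, $\partial_YG_k=O(\lambda)$ and $\partial_\rho G_k=O(\lambda^2)$. The cone $|\Delta Y|\le\lambda|\Delta\rho|$ is thus invariant, and in it $|\Delta\rho'|\ge(1+c\lambda)|\Delta\rho|$. Each line $Y=\text{const}$ therefore contains at most one point that stays in this range forever. The third alternative has measure zero.

Steps 2 and 4 and Lemma 2.1 now give assertion 2, which also shows that there are no further attractors. Finally, a solution starting in $|\chi|\le c/\lambda$ reaches the slab in time $O(|\log\lambda|)$. During that time $|X|$ grows by $O(|\log\lambda|)$. For small $c$ it remains below $c_1/(2\lambda)$, which proves assertion 3. ∎

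**Example 1.** The two Type I laws of [1] have levels $0,\pm2$ and $\pm1,\pm3,\pm5$, with thresholds at the midpoints. Take $\gamma=1$, any $\beta>0$, and $\alpha$ slightly larger than $\beta$. These laws then give exactly three and exactly six chaotic attractors. There are no attracting periodic orbits anywhere in this interval of $\alpha$.

## V. Emergence of multistability for UDS Type II

We now keep the operator fixed and design the switching law. The result covers every dissipative nonsingular jerk operator, and so every UDS (1) of either type.

**Theorem 5.1.** *Let $\gamma>0$ and $\alpha\ne0$. The following are equivalent:*

1. *$\beta>0$.*
2. *Some step function $\sigma(x)$ gives (1) a chaotic attractor.*
3. *For every $N$, some step function $\sigma(x)$ gives (1) at least $N$ chaotic attractors.*

*Proof.* Clearly 3 implies 2. To see that 2 implies 1, suppose $\beta\le0$. With $f$ and $\Phi$ as above, we have the standard energy identity

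$$\frac d{dt}\Bigl(\dot x\ddot x+\tfrac12\gamma\dot x^2+\Phi(x)\Bigr)=\ddot x^2-\beta\dot x^2\ge\ddot x^2 .$$

Along a bounded solution $\ddot x$ is thus square integrable. It is also Lipschitz, so $\ddot x\to0$. Since $x$ is bounded, $\dot x\to0$ as well. Every limit value of $x$ is a threshold or a zero of $f$, since otherwise $\dddot x$ would stay away from zero on arbitrarily late unit intervals. There are finitely many such values. Every bounded solution therefore converges to a point, and 2 fails.

It remains to show that 1 implies 3. We construct a neutral periodic orbit and then make it graze. Write $\lambda=\alpha-\beta\gamma$, which need not be small here.

*Step 1: a smooth model.* For an odd function $q$ and $s=(s_1,s_2)$, set

$$\sigma(x)=(\lambda+s_1)q(x)+s_2q(x)^3 .$$

For $q=\mathrm{id}$, equation (1) becomes

$$\dddot x+\gamma\ddot x+\beta\dot x+\beta\gamma x=s_1x+s_2x^3 .$$

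Let $P_{q,s}$ be the passage from a maximum near $(1,0,-\beta)$ to the next minimum, followed by $\chi\mapsto-\chi$. Use the coordinates of Section IV for the left side of this equation, with $p=0$ and $d=1$. Then $\rho=1+r=|X|$.

The map $P_{\mathrm{id},0}$ preserves $r$ and fixes the line $u=0$. Its derivative at the origin is $\operatorname{diag}(1,\nu_0)$, where $\nu_0=-e^{-\pi\gamma/\sqrt\beta}$. Integrating $d|X|/dt$ over half a turn gives, on $u=0$,

$$r\circ P_{\mathrm{id},s}-r=-\frac{\pi}{2\sqrt\beta\,(\beta+\gamma^2)}\Bigl(s_1\rho+\tfrac34s_2\rho^3\Bigr)+O(|s|^2). \tag{12}$$

At the point $z$ with $h=0$ and second coordinate $u$, define

$$\mathcal E_q(u,s)=\bigl(P_{q,s}(z)-z,\ \det(DP_{q,s}(z)-I)\bigr)\in\mathbf R^3 .$$

Then $\mathcal E_{\rm id}(0)=0$. By (12), its Jacobian determinant there is a nonzero multiple of

$$(\nu_0-1)^2\det\begin{pmatrix}1&3/4\\1&9/4\end{pmatrix}\ne0 .$$

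So $\mathcal E_{\rm id}$ has nonzero Brouwer degree on every sufficiently small ball $O$ about zero.

*Step 2: passage to a step function.* For small $\xi>0$, let $q_\xi$ be smooth and odd with $0\le q_\xi'\le1$. Require $q_\xi'=0$ where $\bigl||x|-1\bigr|\le\xi$, and $q_\xi'=1$ where $\bigl||x|-1\bigr|\ge2\xi$.

As $\xi\to0$, $q_\xi\to\mathrm{id}$ uniformly. The solutions considered spend time $O(\sqrt\xi)$ where $q_\xi'\ne1$, because $\dot x$ and $\ddot x$ are never both small. The coefficients of the variational equations are therefore bounded and converge in $L^1(dt)$. Hence $P$, $DP$ and $\partial_sP$ converge uniformly. Fix $\xi$ so small that $\mathcal E_{q_\xi}$ has nonzero degree on $O$.

Each zero of $\mathcal E_{q_\xi}$ corresponds to a monotone passage from $x=1$ to $x=-1$. Choose a neighborhood $O'\subset O$ of these zeros on which the passage ends within $\xi/2$ of $-1$. By excision, the degree on $O'$ is nonzero.

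Along these passages $\dot x$ is bounded away from zero for $|x|\le1-\xi$. With $x$ as independent variable there, the equations are

$$\frac{dx_2}{dx}=\frac{x_3}{x_2},\qquad\frac{dx_3}{dx}=\frac{\sigma(x)-\alpha x-\beta x_2-\gamma x_3}{x_2}.$$

So $P$, $DP$ and $\partial_sP$ depend continuously, in the supremum norm, on the restriction of $q$ to this interval. Replace $q_\xi$ there by a uniformly close odd step function, and extend it outside by the constants $q_\xi(\pm1)$. The degree on $O'$ is unchanged.

We obtain a step law with a symmetric periodic orbit whose extrema are $x=\pm1$ and whose half-turn map has eigenvalue 1. All its crossings are transversal, so this map is smooth.

*Step 3: grazing.* By taking $O$ and the two approximation errors small, we make $DP$ and $\partial_{s_1}P$ at this orbit as close as we wish to their values for $q=\mathrm{id}$, $s=0$, $z=0$. In particular, the second eigenvalue $\nu$ is close to $\nu_0$.

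Take eigencoordinates $(r,u)$ centered at the fixed point and normalized by $h=r+u$. They are close to the previous coordinates to first order. Thus $\partial u/\partial x_3>0$ and, by (12), $\partial_{s_1}(r\circ P)\ne0$. Vary $s_1$ linearly with $\varepsilon$ so that $\partial_\varepsilon(r\circ P)=1$. The center manifold theorem with a parameter gives a locally invariant $C^4$ graph $u=\varphi(h,\varepsilon)$. Replacing $u$ by $u-\varphi(h,\varepsilon)$ yields (H1).

Now add $J\operatorname{sgn}x$ to $\sigma$ for $|x|>1$. This does not change $P$. Lemma 3.1 gives (H2), with $\ell=2$ and $\kappa_0=\kappa_1=\kappa$ proportional to $J$. Dividing $z$ and $\varepsilon$ by $\kappa^2$ makes $\kappa_0=\kappa_1=1$ and multiplies the Hessian of $P$ by $\kappa^2$. So (H3) holds for small $J$.

Proposition 3.5 gives a step law $\sigma_*$ with a chaotic attractor. The trajectories starting near it stay in $|x|<2$.

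*Step 4: copies.* For $j=0,\dots,N-1$, define

$$\sigma(x)=\sigma_*(x-4j)+4j\alpha\qquad\text{for }|x-4j|<2,$$

and take $\sigma$ constant on the two remaining half-lines. Each strip carries a translated copy of the attractor. ∎

**Example 2.** The Type II operator of [1] has $(\alpha,\beta,\gamma)=(-0.6,\,6,\,0.6)$. It therefore admits step laws with arbitrarily many chaotic attractors.

**Example 3.** The polynomial $(s-\frac32)(s^2+2s+2)$ defines a UDS of Type II with $\beta=-1$. The polynomial $(s+3)(s^2-2s+2)$ defines one of Type I with $\beta=-4$. No step law in $x$ makes either system chaotic. The UDS eigenvalue conditions alone are thus not sufficient for this design.

## VI. Concluding remarks

In the Type I staircase family, the $m$ stable equilibria are replaced at $\alpha=\beta\gamma$ by exactly $m$ chaotic attractors. For an interval of parameters these account for almost every bounded trajectory. For a prescribed dissipative operator, the sign of $\beta$ decides whether a step law in $x$ can produce chaotic multistability.

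Two limitations remain. First, $\lambda_0$ is not explicit, so Theorem 4.1 does not certify the value $\lambda\approx4.95$ simulated in [1]. Second, Theorem 5.1 gives a lower bound on the number of attractors. Its laws may have many switching planes and domains without equilibria, and it does not decide whether the particular Type II laws simulated in [1] are chaotic.
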